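\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\newenvironment{pf}{\noindent {\em Proof:}}{\hfill$\Box$\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Property (w) Does Not Pass from $E$ to $C(K,E)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a Banach space $E$ with separable dual such that every operator
from $E$ into $E'$ is compact, and $E$ and all of its duals have Property (w).
Nevertheless, if $X$ is $E$ or any of its duals, then $C(K,X)$ fails Property
(w) for every non-scattered compact space $K$, and so does $L^p([0,1],X)$ for
$1<p<\infty$. Thus Property (w) always passes from $X$ to $C(K,X)$ precisely
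when $K$ is scattered. We also give a new condition on $X$ under which it
passes for all $K$.
\end{abstract}

\section{Introduction}

Following E.\ and P.\ Saab \cite{SS}, one says that a Banach space $X$ has
Property (w) when all operators $X\to X'$ are weakly compact. Such spaces are
also called regular, or Arens regular. Leung \cite{L1} found two James type
spaces which have Property (w) although their duals are not weakly sequentially
complete. For one of them, all operators into the dual are compact. For the
other, the dual has Property (w) as well. Both \cite{SS} and \cite{L1} also
study the following problem.

\medskip
\noindent{\em Question}: If $X$ has Property (w) and $K$ is a compact Hausdorff
space, must $C(K,X)$ have Property (w)?
\medskip

By \cite[Section 4]{L1}, the answer is yes if $K$ is scattered, and also if $X'$
and $X''$ both have the Radon-Nikod\'ym Property (RNP). Related results for
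injective tensor products are in \cite{CE}. For comparison, Pe{\l}czy\'nski's
Property (V) passes from a separable $X$ to $C(K,X)$ \cite{R}. The
Dunford-Pettis Property passes when $K$ is scattered \cite{C}, but not in
general, as Talagrand \cite{T1} showed.

We prove that the answer is no, and that Leung's hypotheses are sharp. We
construct a single space $E$ with a shrinking basis such that
\begin{itemize}
\item[(i)] every operator from $E$ into $E'$ is compact (Theorem
\ref{compact});
\item[(ii)] $E''/E$ is reflexive, and $E$ and all of its duals have Property (w)
(Theorem \ref{duals});
\item[(iii)] if $X$ is $E$ or any of its duals, then $C(K,X)$ has Property (w)
only when $K$ is scattered, and $L^p([0,1],X)$ fails Property (w) for
$1<p<\infty$ (Theorem \ref{main}).
\end{itemize}
So $E$ combines the features of both examples in \cite{L1}. It also shows that
Leung's theorem extends to no other compact space, and that neither of the two
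RNP assumptions suffices alone. We know of no earlier space with Property (w)
for which some $C(K,X)$ fails it. In the last section, we prove that $C(K,X)$
does have Property (w) if $X$ contains no copy of $\ell^1$ and its spreading
models grow more slowly than that of $\ell^2$.

Scalars are real, and unexplained terminology is that of \cite{LT}. We write
$U_X$ for the closed unit ball of $X$ and $\chi_A$ for the characteristic
function of a set $A$. A {\em form} on $X$ is a bounded bilinear form on
$X\times X$. It is {\em regular} if the associated operator $X\to X'$ is weakly
compact. By Grothendieck's criterion \cite{G}, a form $B$ is regular if and only
if the {\em iterated limits}
\[ \lim_m\lim_n B(x_m,y_n)\quad\mbox{and}\quad \lim_n\lim_m B(x_m,y_n) \]
agree for all bounded sequences for which both exist. Equivalently, the two
extensions of $B$ to $X''$ obtained by iterated weak* limits coincide. These
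extensions always agree when one of the arguments is in $X$.

\section{A James tree type construction}

We start with the estimate which will be used to prove that forms are regular.
For a bounded sequence $x=(x_n)$ and $m\in\N$, put
\[ \rho_m(x)=\lim_{l\to\infty}\sup\Bigl\{\Bigl\|\sum_{i=1}^m
\pm(x_{n_{2i}}-x_{n_{2i-1}})\Bigr\| : l\le n_1<\dots<n_{2m}\Bigr\}, \]
where the supremum is also taken over all signs.

\begin{lem}\label{signs}
Let $B$ be a form with $\|B\|\le 1$.\\
{\rm (a)} For any vectors $x_i,y_i$, $1\le i\le m$,
\[ \sum_{i=1}^m|B(x_i,y_i)|\le \max_\pm\Bigl\|\sum_{i=1}^m\pm x_i\Bigr\|\;
\max_\pm\Bigl\|\sum_{i=1}^m\pm y_i\Bigr\|. \]
{\rm (b)} If bounded sequences $x$ and $y$ have iterated limits $a$ and $b$,
then $m|a-b|\le\rho_m(x)\rho_m(y)$ for all $m$.
\end{lem}

\begin{pf}
Choose signs $\eta_i$ with $\eta_iB(x_i,y_i)\ge0$. The sum in (a) is the average
of $B(\sum\eps_i\eta_ix_i,\sum\eps_iy_i)$ over all signs $\eps_i$. For (b), let
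$\eps>0$ and $l$ be given. Choose inductively $l\le n_1<\dots<n_{4m}$ so that
$B(x_{n_i},y_{n_j})$ is within $\eps$ of $a$ if $i<j$, and within $\eps$ of $b$
if $i>j$. Then
$B(x_{n_{4i-1}}-x_{n_{4i-3}},\,y_{n_{4i}}-y_{n_{4i-2}})$ is within $4\eps$ of
$a-b$ for $1\le i\le m$. Now apply (a).
\end{pf}

Our space is modelled on the tree spaces of James \cite{J} and Hagler \cite{H}.
Its norm is assembled from a sequence of seminorms, as in \cite{DFJP} and
\cite{PX}. Norms which lie above the $\ell^2$ norm at some scales and below it
at others were used in \cite[Section 3]{L1}. The new feature is that these
scales depend on the branch. Any two branches share infinitely many of them,
which will give Property (w). But each scale is exceptional only for a set of
branches of very small measure, so the effect disappears on integration.

Let $D$ be the set of all nonempty finite sequences of zeros and ones, and let
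$|\alpha|$ be the length of $\alpha\in D$. Let $\Delta=\{0,1\}^{\N}$, with Haar
measure $\lambda$. A {\em segment} is a set $S=\{t|n:n\in I\}$, where
$t\in\Delta$ and $I$ is a nonempty, possibly infinite, interval in $\N$. Its
{\em height} is $\min I$. We identify $t$ with the {\em branch}
$\{t|n:n\in\N\}$. For $z:D\to\R$, write $z(S)=\sum_{\alpha\in S}z(\alpha)$.

Split $\{0,1,2,\dots\}$ into successive finite intervals $K_1,K_2,\dots$ in such
a way that $K_j$ is a disjoint union of intervals $K(A,\sigma)$, each with
$2j+1$ elements. Here $\sigma=\pm1$, and $A$ runs through the subsets of
$\{0,1\}^j$ with one or two elements. Put $j(k)=j$ for $k\in K_j$. Then
$j(0)=1$ and $|j(k)-j(l)|\le|k-l|$. For $k\in K(A,\sigma)\subseteq K_j$ and
$t\in\Delta$, define
\[ w_k(t)=\begin{cases}
j^{\sigma} & \mbox{if } t|j\in A,\\
1/j & \mbox{if } t|j\notin A \mbox{ and } t_1=0,\\
1 & \mbox{if } t|j\notin A \mbox{ and } t_1=1.
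\end{cases} \]
Thus $1/j(k)\le w_k(t)\le j(k)$, and $w_k(t)$ depends only on $t|j(k)$. If $S$
is a segment of height at least $j(k)$, then $w_k$ takes the same value on all
branches which meet $S$. We denote this value by $w_k(S)$.

A {\em $k$-atom} is a function on $D$ of the form
\[ 2^{-k}\sum_{i=1}^m\pm w_k(S_i)\chi_{S_i}, \]
where $0\le m\le4^k$ and the $S_i$ are pairwise disjoint finite segments of
height at least $j(k)$. For $z:D\to\R$, let $N_k(z)$ be the supremum of
$\sum_\alpha z(\alpha)x(\alpha)$ over all $k$-atoms $x$. Then
\begin{equation}\label{N0}
N_0(z)=\sup\{|z(S)|:S\mbox{ a finite segment}\},\qquad
N_k(z)\le 2^kj(k)N_0(z).
\end{equation}
For a scalar sequence $\theta=(\theta_k)_{k\ge0}$, put
\[ |\theta|_q=\Bigl(\sum_j\Bigl(\sum_{k\in K_j}\theta_k^2\Bigr)^{q/2}
\Bigr)^{1/q}. \]
Let $Z$ be the Banach space of all $z:D\to\R$ for which
$\|z\|=|(N_k(z))_k|_{4/3}$ is finite. We have
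\begin{equation}\label{sandwich}
\Bigl(\sum_kN_k(z)^2\Bigr)^{1/2}\le\|z\|\le
\sum_j\Bigl(\sum_{k\in K_j}N_k(z)^2\Bigr)^{1/2}\le\sum_kN_k(z).
\end{equation}
In particular, the vectors $u_\alpha=\chi_{\{\alpha\}}$ satisfy
$1\le\|u_\alpha\|\le\sum_k2^{-k}j(k)<\infty$. We enumerate them in order of
non-decreasing length. Let $R_n$ denote multiplication by the characteristic
function of $\{\alpha:|\alpha|\ge n\}$.

\begin{lem}\label{basis}
The family $(u_\alpha)$ is a monotone boundedly complete basis of $Z$, and
$\|R_n\|\le1$ for all $n$.
\end{lem}

\begin{pf}
Both $R_n$ and the restriction to an initial part of the enumeration take
$k$-atoms to $k$-atoms. So they are contractions for every $N_k$, and hence on
$Z$. Let $z\in Z$. If $N_0(R_nz)\not\to0$, there are $\eps>0$ and disjoint
finite segments $S_i$, with heights tending to $\infty$, such that
$|z(S_i)|>\eps$. Then $\|z\|\ge N_k(z)\ge2^k\eps/j(k)$ for all $k$. This is
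impossible, since $j(k)\le k+1$. By (\ref{N0}), $N_k(R_nz)\to0$ for each $k$,
and so $\|R_nz\|\to0$ by dominated convergence. Thus $(u_\alpha)$ is a monotone
basis. It is boundedly complete because the norm is lower semicontinuous for
pointwise convergence.
\end{pf}

We define $E$ to be the closed linear span of the coordinate functionals in
$Z'$. They form a shrinking basis of $E$, and $E'=Z$ isometrically
\cite[Section 1.b]{LT}. Finitely supported functions on $D$ are regarded as
elements of $E$ in the natural way. Note that $\|\chi_S\|_E\le1$ for every
finite segment $S$. Let $W_k$ be the convex hull of the $k$-atoms.

\begin{lem}\label{atoms}
For every finite sum with $x_k\in W_k$, we have
$\|\sum\theta_kx_k\|_E\le|\theta|_4$. Conversely, every finitely supported
$x\in E$ is such a sum with $|\theta|_4\le\|x\|_E$. If $R_nx=x$, one may also
require $R_nx_k=x_k$ for all $k$.
\end{lem}

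\begin{pf}
The first assertion is H\"older's inequality. Suppose $x$ is supported in
$D_N=\{\alpha:|\alpha|\le N\}$. Consider the sums $\sum_{j(k)\le N}\theta_kx_k$
with $|\theta|_4\le1$ and with $x_k\in W_k$ supported in $D_N$. They form a
compact convex subset of $\R^{D_N}$, whose support function is the norm of $Z$.
By the separation theorem, this set contains $x/\|x\|_E$ if $x\ne0$. For the
last assertion, apply $R_n$ to the representation.
\end{pf}

\begin{thm}\label{compact}
Every operator from $E$ into $E'$ is compact.
\end{thm}

\begin{pf}
Let $B$ be a form on $E$ with $\|B\|\le1$. Let $G_n$ be the set of all $\chi_S$,
where $S$ is a finite segment of height at least $n$. Let $H_n$ be the set of
finite sums $\sum_{j(k)\ge n}\theta_kx_k$ with $x_k\in W_k$ and
$|\theta|_4\le1$. We first show that the decreasing sequence
\[ \delta_n=\sup\{|B(x,y)|:x,y\in G_n\cup H_n\} \]
tends to $0$.

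Otherwise, there are $\eps>0$ and $x_n,y_n\in G_n\cup H_n$ with
$|B(x_n,y_n)|\ge\eps$. After passing to a subsequence, $(x_n)$ is of one of two
types.
\begin{itemize}
\item[(I)] $x_n=\chi_{S_n}$, where the $S_n$ are disjoint, their heights tend to
$\infty$, and $S_n$ lies in a branch $s_n$ with $s_n\to s$ in $\Delta$.
\item[(II)] $x_n\in H_n$, and the representations of different $x_n$ use
disjoint sets of values of $j(k)$. In this case, choose $s\in\Delta$
arbitrarily.
\end{itemize}
We may assume the same for $(y_n)$, with a branch $t$ in place of $s$. Fix $j$,
take $k\in K(\{s|j,t|j\},1)$, and let $m=4^k$. Consider $m$ distinct,
sufficiently large values of $n$. In case (I), $w_k(S_n)=j$ for these $n$, so
$2^{-k}j\sum\pm x_n$ is a $k$-atom. Hence $\|\sum\pm x_n\|\le\sqrt m/j$. In case
(II), Lemma \ref{atoms} gives $\|\sum\pm x_n\|\le m^{1/4}=2^{-k/2}\sqrt m$. The
same bounds hold for $(y_n)$. By Lemma \ref{signs}(a),
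\[ \eps\le\max(j^{-2},2^{-k}). \]
Since $k\ge j-1$, this fails for large $j$. So $\delta_n\to0$.

Let $F_n$ be the set of finitely supported $x\in U_E$ with $R_nx=x$. Fix $J$ and
let $n\ge J$. Splitting the sum in Lemma \ref{atoms} according as $j(k)<J$ or
not, we can write each $x\in F_n$ as $x^0+x^1$. Here $x^1\in H_J\cap F_n$, and
$x^0$ lies in $C_J$ times the absolutely convex hull of $G_n$, where
$C_J=\sum_{j(k)<J}2^kj(k)$. Therefore
\[ \eta_n=\sup\{\max(|B(g,x)|,|B(x,g)|):g\in G_n,\ x\in F_n\}
\le C_J\delta_n+\delta_J. \]
Letting $n\to\infty$ and then $J\to\infty$, we get $\eta_n\to0$. For
$x,y\in F_n$,
\[ |B(x,y)|\le|B(x^0,y)|+|B(x^1,y^0)|+|B(x^1,y^1)|\le2C_J\eta_n+\delta_J. \]
It follows that the norm of the form $B(R_n\,\cdot,R_n\,\cdot)$ tends to $0$. As
$I-R_n$ has finite rank, the operator associated with $B$ is a norm limit of
finite rank operators.
\end{pf}

\section{All duals of $E$ have Property (w)}

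We first identify $Z''$. The outcome is analogous to the description of the
bidual of the James tree space in \cite{LS}.

Let $\Sigma$ consist of all segments and the empty set. It is a compact subset
of $\{0,1\}^D$. For $z\in Z$, put $\hat z(S)=z(S)$. By Lemma \ref{basis}, this
sum converges for infinite $S$, the function $\hat z$ is continuous on $\Sigma$,
and $\|\hat z\|_\infty=N_0(z)$.

\begin{lem}\label{measures}
The functionals $z\mapsto\int\hat z\,d\nu$, where $\nu$ is a finite signed Borel
measure on $\Sigma$, are norm dense in $Z'$.
\end{lem}

\begin{pf}
The space $Z$ sits diagonally in the $|\cdot|_{4/3}$-sum of the seminormed spaces
$(Z,N_k)$. By the Hahn-Banach theorem, each $\varphi\in Z'$ can be written as
$\sum_k\varphi_k$, where $|\varphi_k|\le\theta_kN_k$ and $|\theta|_4<\infty$.
This series converges in norm. By (\ref{N0}), each $\varphi_k$ is continuous for
the norm $\|\hat z\|_\infty$, and so is given by a measure.
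\end{pf}

For $t\in\Delta$, the sequence $u_{t|n}(S)$ tends to $1$ if $S$ is an infinite
segment of $t$, and to $0$ otherwise. By Lemma \ref{measures} and dominated
convergence, $(u_{t|n})$ is weakly Cauchy. Let $u_t''$ be its weak* limit in
$Z''$. It belongs to the annihilator $E^\perp$ of $E$.

For $c:\Delta\to\R$, define
\[ M_k(c)=2^{-k}\sup\Bigl\{\sum_{t\in F}w_k(t)|c(t)|:F\subseteq\Delta,\
|F|\le4^k\Bigr\}. \]
Let $L$ be the Banach space of all $c$ with
$\|c\|_L=|(M_k(c))_k|_{4/3}<\infty$.

\begin{pr}\label{bidual}
The space $L$ is reflexive, and $Vc=\sum_tc(t)u_t''$ defines an isomorphism of
$L$ onto $E^\perp$. Hence $Z''=Z\oplus V(L)$, and $Z$ and the vectors $u_t''$
together span a dense subspace of $Z''$.
\end{pr}

\begin{pf}
If $|c|\ge\eps$ at $4^k$ points, then $\|c\|_L\ge2^k\eps/j(k)$. Thus
\begin{equation}\label{count}
\mbox{the size of $\{t:|c(t)|\ge\eps\}$ is bounded in terms of $\|c\|_L/\eps$.}
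\end{equation}
So $L\subseteq c_0(\Delta)$. Also $M_0(c)=\|c\|_\infty$ and
$M_k\le2^kj(k)M_0$. As in Lemma \ref{basis}, the finitely supported functions
are dense in $L$. As in Lemma \ref{measures}, $\ell^1(\Delta)$ is dense in $L'$.
Since supports are countable, a bounded sequence in $L$ has a pointwise
convergent subsequence. The limit is in $L$, and the convergence is weak. Hence
$L$ is reflexive.

Let $c$ be finitely supported, and let $n$ be so large that the nodes $t|n$, for
$t$ in the support of $c$, are distinct. A segment contains at most one of these
nodes, so $N_k(\sum_tc(t)u_{t|n})\le M_k(c)$ for all $k$. Thus $V$ extends to a
contraction of $L$ into $E^\perp$. Put $\hat c(S)=c(t)$ if $S$ is an infinite
segment of $t$, and $\hat c(S)=0$ if $S$ is finite or empty. If $\varphi\in Z'$
is given by a measure $\nu$, then
\begin{equation}\label{Vc}
\langle\varphi,Vc\rangle=\int\hat c\,d\nu .
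\end{equation}
Indeed, this holds for finitely supported $c$ by dominated convergence, and both
sides are continuous on $L$. In particular, $V$ is injective.

We claim that every bounded sequence $(z_n)$ in $Z$ has a subsequence which
converges weak* to an element of $Z+V(L)$. Passing to a subsequence and
subtracting its pointwise limit, we may assume that $z_n\to0$ pointwise on $D$
and that $\|z_n\|\le C$. Suppose that $F\subseteq\Delta$ is finite and that,
along some subsequence, $z_n(t)\to c(t)$ for all $t\in F$. Given $k$, the
branches in $F$ have pairwise disjoint tails of height at least $j(k)$. The sums
of $z_n$ over these tails have the same limits $c(t)$. Hence
$M_k(c\chi_F)\le\liminf N_k(z_n)$ along the subsequence, and Fatou's lemma gives
\begin{equation}\label{fatou}
\|c\chi_F\|_L\le C.
\end{equation}
Let $\eps>0$. By (\ref{count}) and (\ref{fatou}), there is a finite set $F$ of
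largest size with the following property: along some subsequence, $z_n(t)$
converges for each $t\in F$ to a limit of modulus at least $\eps$. Along that
subsequence, $\limsup|z_n(t)|\le\eps$ for all $t\notin F$. Repeat this for
$\eps=1,\frac12,\frac13,\dots$ on successive subsequences, and diagonalize. We
may then assume that $c(t)=\lim z_n(t)$ exists for every $t\in\Delta$. By
(\ref{fatou}), $c\in L$. Since $\hat z_n\to\hat c$ pointwise on $\Sigma$, Lemma
\ref{measures} and (\ref{Vc}) show that $z_n\to Vc$ weak*. This proves the
claim.

Consequently, the separable space $Z$ contains no copy of $\ell^1$. By the
Odell-Rosenthal theorem \cite{OR}, each element of $Z''$ is the weak* limit of a
sequence from $Z$. So $Z''=Z+V(L)$. As $Z''=Z\oplus E^\perp$, it follows that
$V(L)=E^\perp$.
\end{pf}

\begin{thm}\label{duals}
Let $X$ be $E$ or any of its duals. Then $X''/X$ is reflexive and $X$ has
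Property {\rm (w)}.
\end{thm}

\begin{pf}
For any space $X$, we have $X'''=X'\oplus X^\perp$ and $X^\perp=(X''/X)'$. So if
$X''/X$ is reflexive, then so is $X'''/X'$. The first assertion now follows from
Proposition \ref{bidual}. By Theorem \ref{compact}, $E$ has Property (w).

Next, let $B$ be a form on $Z$ with $\|B\|\le1$. By Proposition \ref{bidual}, it
is enough to show that its two extensions agree at each pair $(u_s'',u_t'')$.
Their values there are the iterated limits $a$ and $b$ of
$B(u_{s|m},u_{t|n})$. Fix $j$, let $k_0$ be the midpoint of
$K(\{s|j,t|j\},-1)$, and put $m=4^{k_0}$. Consider a vector
\[ x=\sum_{i=1}^m\pm(u_{s|n_{2i}}-u_{s|n_{2i-1}}),\qquad n_1<\dots<n_{2m}. \]
It is supported on $s$, satisfies $|x(S)|\le2$ for every segment $S$, and has
$\sum_\alpha|x(\alpha)|=2m$. Hence
\[ N_k(x)\le2\cdot2^{-k}w_k(s)\min(4^k,m)=2\sqrt m\,w_k(s)\,2^{-|k-k_0|}. \]
If $|k-k_0|\le j$, then $w_k(s)=1/j$. Otherwise,
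$w_k(s)\le j(k)\le2|k-k_0|$. By (\ref{sandwich}),
\[ \|x\|\le\eps_j\sqrt m,\qquad\mbox{where}\quad
\eps_j=\frac6j+8\sum_{d>j}d\,2^{-d}. \]
The same estimate holds on the branch $t$. Lemma \ref{signs}(b) gives
$|a-b|\le\eps_j^2$ for all $j$, so $a=b$. Thus $Z$ has Property (w).

It remains to show that Property (w) passes from $X$ to $X''$ when $X''/X$ is
reflexive. Let $T:X''\to X'''=X'\oplus X^\perp$ be an operator. Since $X$ has
Property (w) and $X^\perp$ is reflexive, $T|_X$ is weakly compact. So $T''$ maps
the weak* closure $X^{\perp\perp}$ of $X$ in $X''''$ into $X'''$. The reflexivity
of $X''/X$ means that $X''''=X''+X^{\perp\perp}$. Hence $T''$ takes all its
values in $X'''$, and $T$ is weakly compact.
\end{pf}

\section{Property (w) in spaces of vector-valued functions}

A form $\int B(f(t),g(t))\,d\lambda(t)$ on $C(\Delta,X)$ is regular whenever $B$
is \cite{U}. Our forms are of a different kind: we integrate $f$ and $g$
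separately to obtain two scalar sequences, and then apply a triangular form.

For a finitely supported sequence $a=(a_n)_{n\ge1}$, write
$a(I)=\sum_{n\in I}a_n$. Let $v_m(a)$ be the supremum of $\sum_i|a(I_i)|$ over
all families of at most $m$ disjoint intervals. Put
\[ [a]=\Bigl(\sum_{k\ge0}4^{-k}v_{4^k}(a)^2\Bigr)^{1/2},\qquad
[a]^*=\sup\Bigl\{\Bigl|\sum a_nb_n\Bigr|:[b]\le1\Bigr\}. \]
The norm $[\,\cdot\,]$ belongs to the interpolation scale studied by Pisier and
Xu \cite{PX}, and the next lemma is a form of the duality in that scale. The
proof of (a) is the argument of L.\ C.\ Young \cite{Y}.

\begin{lem}\label{young}
For finitely supported sequences $a$ and $b$,\\[1ex]
{\rm (a)} $\bigl|\sum_{m<n}a_mb_n\bigr|\le3[a][b]$, and\\[1ex]
{\rm (b)} $\bigl|\sum_na_n(b_n-b_{n+1})\bigr|\le6[a]^*[b]^*$.
\end{lem}

\begin{pf}
Let $a$ and $b$ be supported in $[1,N]$.

(a) To a partition of $[1,N]$ into successive intervals $I_1,\dots,I_{r+1}$,
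associate the sum $\sum_{i<l}a(I_i)b(I_l)$. Merging $I_i$ with $I_{i+1}$ changes
this sum by $a(I_i)b(I_{i+1})$. By the Cauchy-Schwarz inequality,
\[ \min_{i\le r}|a(I_i)b(I_{i+1})|\le
\Bigl(\frac1r\sum_{i=1}^r|a(I_i)b(I_{i+1})|^{1/2}\Bigr)^2
\le\frac{v_r(a)v_r(b)}{r^2}. \]
Start with singletons and merge repeatedly until one interval is left. This
gives $|\sum_{m<n}a_mb_n|\le\sum_{r\ge1}v_r(a)v_r(b)/r^2$. Since $v_r/r$ is
non-increasing in $r$, the terms with $4^k\le r<4^{k+1}$ contribute at most
$3\cdot4^{-k}v_{4^k}(a)v_{4^k}(b)$. Another application of the Cauchy-Schwarz
inequality gives (a).

(b) By the separation argument of Lemma \ref{atoms}, $b=\sum_{k\ge0}\theta_kb^k$
with $\|\theta\|_2\le[b]^*$. Here $b^k$ is a convex combination of sequences
$2^{-k}\sum_i\pm\chi_{I_i}$, each formed with at most $4^k$ disjoint intervals
in $[1,N]$. Write $db=(b_n-b_{n+1})_n$. The sum of $db^k$ over any interval has
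modulus at most $2\cdot2^{-k}$, and $\|db^k\|_1\le2\cdot2^k$. So
\[ 2^{-l}v_{4^l}(db^k)\le2\cdot2^{-l-k}\min(4^l,4^k)=2\cdot2^{-|k-l|}. \]
The convolution inequality in $\ell^2$ yields
$[db]\le6\|\theta\|_2\le6[b]^*$, and (b) follows.
\end{pf}

\begin{pr}\label{average}
Let $X$ be $E$ or $Z$, and let $1<p<\infty$. There is a form on
$L^p(\lambda,X)$ whose restriction to $C(\Delta,X)$ is not regular.
\end{pr}

\begin{pf}
We may assume that $p\le2$. Let $r=p/(p-1)\ge2$, and put
$\Delta_i=\{t:t_1=i\}$ for $i=0,1$. If $k\in K(A,\sigma)\subseteq K_j$, then
$\lambda\{t:t|j\in A\}\le2^{1-j}$. Therefore
\[ \|w_k\|_{L^r(\Delta_0)}\le\gamma_j,\qquad\|1/w_k\|_{L^r(\Delta_1)}\le M, \]
where $\gamma_j=1/j+j2^{(1-j)/r}$ and $M=1+\sup_jj2^{(1-j)/r}$. Note that
$\gamma=(\gamma_j)\in\ell^2$.

It suffices to define the forms on the dense subspace of simple functions $f$
whose values are finitely supported. For such $f$, define finitely supported
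sequences $Q_0f$ and $Q_1f$ by
\[ (Q_if)_n=\int_{\Delta_i}f(t)(t|n)\,d\lambda(t). \]

\noindent{\em The case $X=E$.} Let $a$ be finitely supported. Put
$\beta_k=2^{-k}v_{4^k}(a)$ and $a^t=\sum_na_nu_{t|n}\in Z$. Disjoint segments
meet the branch $t$ in disjoint intervals, so $N_k(a^t)\le w_k(t)\beta_k$. Using
(\ref{sandwich}) and the triangle inequality in $L^r$ and $L^{r/2}$, we obtain
\begin{align*}
\Bigl(\int_{\Delta_0}\|a^t\|^r\,d\lambda(t)\Bigr)^{1/r}
&\le\sum_j\Bigl(\sum_{k\in K_j}\beta_k^2\|w_k\|_{L^r(\Delta_0)}^2\Bigr)^{1/2}\\
&\le\sum_j\gamma_j\Bigl(\sum_{k\in K_j}\beta_k^2\Bigr)^{1/2}
\le\|\gamma\|_2\,[a].
\end{align*}
Now $\sum_na_n(Q_0f)_n=\int_{\Delta_0}\langle f(t),a^t\rangle\,d\lambda(t)$.
Hence $[Q_0f]^*\le\|\gamma\|_2\|f\|_p$. By Lemma \ref{young}(b),
\[ B(f,g)=\sum_n(Q_0f)_n\bigl((Q_0g)_n-(Q_0g)_{n+1}\bigr) \]
defines a form on $L^p(\lambda,E)$. The functions
$f_n(t)=\chi_{\{t|1,\dots,t|n\}}$ lie in the unit ball of $C(\Delta,E)$, and
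$Q_0f_n=\frac12\chi_{[1,n]}$. So $B(f_m,f_n)$ equals $\frac14$ if $n\le m$, and
$0$ if $n>m$. The iterated limits differ.

\medskip
\noindent{\em The case $X=Z$.} Let $z\in Z$ be finitely supported and let
$t\in\Delta$. Cutting intervals at $j(k)$, and using $|z(t|n)|\le\|z\|$ for
$n<j(k)$, we find
\[ 2^{-k}v_{4^k}\bigl((z(t|n))_n\bigr)\le\frac{N_k(z)}{w_k(t)}+2^{-k}j(k)\|z\|. \]
Put $h_k(t)=N_k(f(t))$. Integration over $\Delta_1$ and H\"older's inequality
give
\[ 2^{-k}v_{4^k}(Q_1f)\le M\|h_k\|_p+2^{-k}j(k)\|f\|_p. \]
Since $p\le2$, Minkowski's inequality and (\ref{sandwich}) show that
\[ \Bigl(\sum_k\|h_k\|_p^2\Bigr)^{1/2}\le
\Bigl\|\Bigl(\sum_kh_k^2\Bigr)^{1/2}\Bigr\|_p\le\|f\|_p. \]
Thus $[Q_1f]\le C\|f\|_p$ for a constant $C$. By Lemma \ref{young}(a),
\[ B(f,g)=\sum_{m<n}(Q_1f)_m(Q_1g)_n \]
defines a form on $L^p(\lambda,Z)$. The functions $g_n(t)=u_{t|n}$ are bounded
in $C(\Delta,Z)$, and $Q_1g_n=\frac12\chi_{\{n\}}$. So $B(g_m,g_n)$ equals
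$\frac14$ if $m<n$, and $0$ otherwise. Again the iterated limits differ.
\end{pf}

To reach other compact spaces and higher duals, we use a standard extension
device. Suppose $Y_0$ is a subspace of $Y$, and there are contractions
$P_n:Y\to Y_0$ with $P_ny\to y$ for all $y\in Y_0$. Then each form $B$ on $Y_0$
extends to $Y$ by
\begin{equation}\label{extend}
\tilde B(x,y)=\lim_{\mathcal U}B(P_nx,P_ny),
\end{equation}
where $\mathcal U$ is a free ultrafilter on $\N$. If $B$ is symmetric, or is not
regular, then the same is true of $\tilde B$.

\begin{pr}\label{indep}
Let $X$ be a Banach space and let $K$ be a non-scattered compact Hausdorff
space. The following are equivalent.\\
{\rm (a)} $C(\Delta,X)$ has Property {\rm (w)}.\\
{\rm (b)} $C(H,X)$ has Property {\rm (w)} for every compact Hausdorff space
$H$.\\
{\rm (c)} $C(K,X)$ has Property {\rm (w)}.\\
{\rm (d)} Every symmetric form on $C(K,X)$ is regular.
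\end{pr}

\begin{pf}
Let $\pi$ be a continuous map of a compact space $H$ onto a compact metric space
$H_0$. Embed $C(H_0,X)$ in $C(H,X)$ by $f\mapsto f\circ\pi$. For each $n$, take
a finite partition of unity $(\phi_i)$ on $H_0$ with supports of diameter less
than $1/n$, and points $s_i\in H$ with $\pi(s_i)$ in the support of $\phi_i$.
With $P_nf=\sum_i\phi_if(s_i)$, formula (\ref{extend}) extends forms from
$C(H_0,X)$ to $C(H,X)$.

(a)$\Rightarrow$(b). Suppose $C(H,X)$ carries a form which is not regular. This
is witnessed by countably many functions, and they all factor through one
metrizable quotient $H_0$ of $H$. So $C(H_0,X)$ fails Property (w). Since $H_0$
is a continuous image of $\Delta$, so does $C(\Delta,X)$.

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate.

(d)$\Rightarrow$(a). If $B$ is a non-regular form on $Y=C(\Delta,X)$, then
\[ ((f_1,f_2),(g_1,g_2))\mapsto B(f_1,g_2)+B(g_1,f_2) \]
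is a non-regular symmetric form on $Y\oplus Y\cong Y$. By Milutin's theorem,
$C(\Delta)\cong C[0,1]$. Taking injective tensor products with $X$ gives
$Y\cong C([0,1],X)$. Finally, a non-scattered compact space maps continuously
onto $[0,1]$ (see \cite{Se} for these two facts). So the form can be carried to
$C(K,X)$.
\end{pf}

\begin{thm}\label{main}
Let $X$ be $E$ or any of its duals, so that $X$ has Property {\rm (w)}.\\
{\rm (a)} For a compact Hausdorff space $K$, the space $C(K,X)$ has Property
{\rm (w)} if and only if $K$ is scattered. If $K$ is not scattered, there is
even a symmetric operator from $C(K,X)$ into its dual which is not weakly
compact.\\
{\rm (b)} For $1<p<\infty$, the space $L^p([0,1],X)$ fails Property {\rm (w)}.
\end{thm}

\begin{pf}
If $K$ is scattered, $C(K,X)$ has Property (w) by Theorem \ref{duals} and
\cite[Section 4]{L1}. Let $X_0=E$ if $X$ is an even dual of $E$, including $E$
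itself, and let $X_0=Z$ otherwise. Taking the first $n$ coordinates with respect
to the monotone basis of $X_0$ defines contractions $X\to X_0$ which converge
pointwise to the identity on $X_0$. Applying them to the values of functions, we
may use (\ref{extend}) for the pairs $C(\Delta,X_0)\subseteq C(\Delta,X)$ and
$L^p(\lambda,X_0)\subseteq L^p(\lambda,X)$. By Proposition \ref{average},
$C(\Delta,X)$ and $L^p(\lambda,X)$ fail Property (w). This gives (b), as
$(\Delta,\lambda)$ is isomorphic to the Lebesgue interval. Part (a) follows from
Proposition \ref{indep}.
\end{pf}

\begin{cor}
For a compact Hausdorff space $K$, the following are equivalent.\\
{\rm (a)} $K$ is scattered.\\
{\rm (b)} $C(K,X)$ has Property {\rm (w)} whenever $X$ does.\\
{\rm (c)} $C(K,X)$ has Property {\rm (w)} whenever $X'$ is separable and every
operator $X\to X'$ is compact.\\
{\rm (d)} $C(K,X)$ has Property {\rm (w)} whenever $X$ is separable, $X$ has
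Property {\rm (w)}, and $X''$ has the RNP.
\end{cor}

\begin{pf}
By \cite{L1}, (a) implies (b), and (b) clearly implies (c) and (d). If (a)
fails, then $X=E$ violates (c) and $X=Z$ violates (d). Indeed, $Z''$ has the
RNP, being the direct sum of the separable dual space $Z$ and a reflexive space.
\end{pf}

\section{A sufficient condition}

In Sections 2 and 3, estimates better than $\sqrt m$ were obtained only for
special values of $m$, depending on the branches. We now show that if such
estimates hold for all large $m$, then Property (w) does pass to $C(K,X)$. No
RNP assumption is needed, and no uniformity over the spreading models is
required.

\begin{thm}\label{positive}
Let $X$ be a Banach space containing no copy of $\ell^1$. Suppose that every
spreading model $(e_i)$ of a normalized weakly null sequence in $X$ satisfies
$\|e_1+\dots+e_m\|=o(\sqrt m)$. Then $C(K,X)$ has Property {\rm (w)} for every
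compact Hausdorff space $K$.
\end{thm}

\begin{pf}
We first note that every weakly Cauchy sequence $(x_n)$ in $X$ has a subsequence
for which $\rho_m=o(\sqrt m)$. By Ramsey's theorem, we may assume that the norms
in the definition of $\rho_m$ converge as $n_1\to\infty$, for every $m$ and every
choice of signs. Then $\rho_m$ can be computed on any subsequence of the weakly
null sequence $(x_{2n}-x_{2n-1})$. If this sequence is norm null, then
$\rho_m=0$. Otherwise, $\rho_m\le C\|e_1+\dots+e_m\|$ for one of its normalized
spreading models $(e_i)$, since these are unconditional.

By Proposition \ref{indep}, we may take $K=\Delta$. Let $B$ be a form on
$C(\Delta,X)$ with $\|B\|\le1$. Let $(f_n)$ and $(g_n)$ be sequences in the unit
ball $U$ with iterated limits $a$ and $b$. We must show that $a=b$, and for this
we may assume that $X$ is separable.

\medskip
\noindent{\em Step 1: a control measure.} This step follows
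\cite[Section 4]{L1}. The functionals $B(\cdot,g)$ and $B(g,\cdot)$, $g\in U$,
are given by $X'$-valued measures. Their variations are uniformly countably
additive. If not, \cite[Lemma VI.2.13]{DU} yields functions $h_n\in U$, vanishing
outside pairwise disjoint open sets, such that $B(h_n,\cdot)$ or $B(\cdot,h_n)$
does not tend to $0$ in norm. As $\sum h_n$ is weakly unconditionally Cauchy,
$C(\Delta,X)'$ then contains $c_0$. So $C(\Delta,X)$ contains a complemented
copy of $\ell^1$, and by \cite{SS2} so does $X$. This is a contradiction.

Hence the variations are uniformly absolutely continuous with respect to some
probability measure $\mu$ \cite[Section I.2]{DU}. It follows that there is an
increasing continuous function $\omega$ with $\omega(0)=0$ such that
\begin{equation}\label{control}
|B(f,g)|,\ |B(g,f)|\le\omega(\|f\|_{L^1(\mu,X)}),\qquad f,g\in U.
\end{equation}
Let $Y=L^\infty(\mu,X)$. As $U$ is $L^1$-dense in $U_Y$, the form $B$ extends to
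a form on $Y$ of norm at most $1$, satisfying (\ref{control}) on $U_Y$.

Call a functional on $Y$ {\em normal} if it is $L^1$-continuous on $U_Y$. A
bounded sequence in $Y$ which is weakly null almost everywhere is weakly null in
$L^1(\mu,X)$. By Mazur's theorem, every normal functional tends to $0$ on it. So
normal functionals converge on bounded sequences which are weakly Cauchy almost
everywhere. If $(y_n)$ is such a sequence, then $\lim_nB(\cdot,y_n)$ and
$\lim_nB(y_n,\cdot)$ exist, and they are normal by (\ref{control}).
Consequently, any two such sequences have iterated limits. These limits do not
change if the sequences are perturbed by bounded sequences which are weakly null
almost everywhere.

\medskip
\noindent{\em Step 2: pointwise choice of subsequences.} Talagrand
\cite[Theorem 1]{T2} proved that a bounded sequence $(f_n)$ in $Y$ has convex
combinations $\tilde f_n\in{\rm conv}\{f_i:i\ge n\}$ with the following property.
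For almost every $t$, either $(\tilde f_n(t))$ is weakly Cauchy, or one of its
tails is equivalent to the $\ell^1$ basis. The second alternative is excluded
here. Passing to such convex combinations does not alter $a$ or $b$. So we may
assume that $(f_n(t))$ and $(g_n(t))$ are weakly Cauchy for all $t$ in a Borel
set $\Delta'$ of full measure.

Consider the pairs $(t,(n_i))$, with $t\in\Delta'$ and $(n_i)$ strictly
increasing, for which $\rho_m((f_{n_i}(t))_i)=o(\sqrt m)$. They form a Borel
set, whose section at each $t\in\Delta'$ is nonempty by the first paragraph. The
Jankov-von Neumann theorem \cite[Theorem 18.1]{K} gives a $\mu$-measurable
selection $t\mapsto(n_i(t))$. Replace $f_i(t)$ by $f_{n_i(t)}(t)$, and treat
$(g_n)$ in the same way. These are perturbations of the kind allowed in Step 1.
Thus we may assume that $f_n,g_n\in U_Y$ and that, for almost every $t$, both
$(f_n(t))$ and $(g_n(t))$ are weakly Cauchy and have $\rho_m=o(\sqrt m)$.

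\medskip
\noindent{\em Step 3.} Let $\delta>0$. By Egorov's theorem, there is a set $A$
with $\mu(\Delta\setminus A)<\delta$ on which the following convergences are
uniform in $t$, for both sequences: the convergence $\rho_m/\sqrt m\to0$ and,
for each fixed $m$, the limit over $l$ which defines $\rho_m$. Then
$(\chi_Af_n)$ and $(\chi_Ag_n)$ have $\rho_m=o(\sqrt m)$ in the norm of $Y$. By
Lemma \ref{signs}(b), their iterated limits are equal. By (\ref{control}),
\[ |B(f_m,g_n)-B(\chi_Af_m,\chi_Ag_n)|\le2\omega(\delta) \]
for all $m$ and $n$. Hence $|a-b|\le4\omega(\delta)$ for every $\delta>0$, and
$a=b$.
\end{pf}

\noindent{\em Remark}. The hypothesis of Theorem \ref{positive} holds, for
instance, when $X$ contains no copy of $\ell^1$ and each normalized weakly null
sequence has a subsequence dominated by the $\ell^p$ basis for some $p>2$, which
may depend on the sequence. One cannot replace $o(\sqrt m)$ by $O(\sqrt m)$,
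because the dual of James' space already fails Property (w) \cite{L2}.

\end{document}
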